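# A short proof of the Przyjalkowski–Shramov theorem on Landau–Ginzburg models of complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przyjalkowski and Shramov proved that the primitive Hodge number $h^{1,N-1}$ of an $N$-dimensional Fano complete intersection is one less than the number of components of the central fibre of its compactified Landau–Ginzburg model. We give a short, self-contained proof, including the existence of a smooth Calabi–Yau compactification. The boundary strata of our compactification are defined by linear equations in disjoint sets of variables. The boundary components of the central fibre are then indexed by monomials, and the same monomials compute the Hodge number.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^n$ be a smooth Fano complete intersection of hypersurfaces of degrees $d_1,\dots,d_k$, of dimension $N=n-k\ge2$. Denote its index by
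$$d_0=n+1-d_1-\dots-d_k\ge1 .$$
Givental's Landau–Ginzburg model [G], in the form used in [P1, PS], is the Laurent polynomial
$$
f=\frac{\prod_{i=1}^k(\xi_{i,1}+\dots+\xi_{i,d_i-1}+1)^{d_i}}{\prod_{i=1}^k\prod_{p=1}^{d_i-1}\xi_{i,p}\cdot\prod_{p=1}^{d_0-1}y_p}+y_1+\dots+y_{d_0-1}
$$
on $T=(\mathbb C^*)^N$. A *Calabi–Yau compactification* of $f$ is a smooth variety $Y$ with $K_Y\sim0$, containing $T$ as a dense open subset, on which $f$ extends to a proper morphism $w\colon Y\to\mathbb A^1$.

Put $h=h^{1,N-1}(X)$ if $N>2$, and $h=h^{1,1}(X)-1$ if $N=2$.

**Theorem** (Przyjalkowski–Shramov [PS]). *The polynomial $f$ has a quasi-projective Calabi–Yau compactification. In every Calabi–Yau compactification, the fibre $w^{-1}(\lambda)$ is irreducible for $\lambda\ne0$, and $w^{-1}(0)$ has exactly $h+1$ irreducible components.*

In the notation of [PS], this gives $k_{LG(X)}=h$.

### Previous work

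The proof in [PS] (see also the survey [P3]) evaluates the two sides separately:

1. It writes $h$ as an alternating sum of binomial coefficients, using the Jacobian ring description of primitive cohomology.
2. It resolves the local singularities $a_1^{d_1}\cdots a_k^{d_k}=\lambda x_1\cdots x_s$ chart by chart, and counts exceptional divisors by two coupled recursions.
3. It sums these counts over the strata of a singular compactification. Binomial identities transform the result into the first sum, with separate calculations for $d_0=1$ and $d_0>1$.

I know of no other proof of the full statement, and its resolution procedure is still used in the recent paper [P4]. Przyjalkowski [P2] gave a second construction of the compactification, which describes the fibre at infinity but does not count the components over $0$. Harder [H1, Chapter 3] proved the analogous equality for a class of hypersurfaces in toric varieties; see the account in [H2]. Related results for threefolds are in [DHT]. Harder and Lee [HL] proved a general mirror duality for irregular Hodge numbers of toric complete intersections.

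### What is new

We replace the three computations above by one explicit bijection (Lemma 6). Neither side has to be evaluated. Blow-ups occur only in a short existence argument for a fan, and we never follow a divisor through them. All indices and codimensions are treated together. We also prove explicitly that the compactification contains all of $T$ and that the noncentral fibres are irreducible.

The toric setting is that of Batyrev–Borisov nef partitions [BB]. The idea of using this setting to study fibres of Landau–Ginzburg models appears in [H1, DHT]. Lemma 2 is related to the theorem of Dais, Haase and Ziegler [DHZ] on crepant resolutions of toric complete intersection singularities, but we prove it directly.

No result of these papers is used. We need only basic toric geometry [CLS], adjunction, the Hilbert series of a complete intersection, the Lefschetz hyperplane theorem, Kodaira vanishing and Serre duality.

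### Notation

For $0\le i\le k$ let $E_i=\{(i,1),\dots,(i,d_i)\}$. The set $E=E_0\sqcup\dots\sqcup E_k$ has $n+1$ elements. Let $(e_a)_{a\in E}$ be the standard basis of $\mathbb Z^E$, and put
$$\mathbf 1_i=\sum_{a\in E_i}e_a,\qquad \deg v=\sum_{a\in E}v_a .$$
Put $\delta=1$ if $d_0=1$, and $\delta=0$ otherwise.

Both sides of the theorem will be expressed through the set $\mathcal M$ of pairs $(j,m)$, with $1\le j\le k$ and $m\in\mathbb Z_{\ge0}^E$, such that
$$\deg m=d_j-d_0\quad\text{and}\quad m\text{ has a zero coordinate in each of }E_1,\dots,E_k .$$

## 2. The Hodge number

**Lemma 1.** $h=|\mathcal M|-(n+1)\delta$.

*Proof.* Put $H(e)=h^0(X,\mathcal O_X(e))$. We have $K_X=\mathcal O_X(-d_0)$. Kodaira vanishing and Serre duality give $\chi(\mathcal O_X)=1$ and $\chi(\mathcal O_X(-d))=(-1)^NH(d-d_0)$ for $d>0$. The Euler and conormal sequences give
$$\chi(\Omega^1_X)=(n+1)\chi(\mathcal O_X(-1))-1-\sum_{j=1}^k\chi(\mathcal O_X(-d_j)).$$
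By the Lefschetz theorem and duality, the left side is $-1+(-1)^{N-1}h$, also when $N=2$. Since $H(1-d_0)=\delta$, we get
$$h=\sum_{j=1}^kH(d_j-d_0)-(n+1)\delta .$$
Finally, the Hilbert series of $X$ is
$$\sum_eH(e)t^e=\frac1{(1-t)^{d_0}}\prod_{i=1}^k\frac{1-t^{d_i}}{(1-t)^{d_i}} .$$
The $i$-th factor of the product counts, by degree, the vectors in $\mathbb Z_{\ge0}^{E_i}$ that have a zero coordinate. Hence $\sum_jH(d_j-d_0)=|\mathcal M|$. ∎

## 3. The compactification

Let $L=\{v\in\mathbb Z^E:\deg v=0\}$. This is the cocharacter lattice of the $n$-dimensional torus
$$G=\Big\{x\in(\mathbb C^*)^E:\ \prod_{a\in E}x_a=1\Big\}.$$
For $v\in\mathbb R^E$ put
$$\varphi_i(v)=\max\big(\{0\}\cup\{-v_a:a\in E_i\}\big),\qquad\varphi=\varphi_0+\dots+\varphi_k .$$
Let $o=(0,d_0)\in E_0$, and let $u_i=d_ie_o-\mathbf 1_i\in L$ for $1\le i\le k$. Ray generators of fans are always primitive.

**Lemma 2.** *There is a smooth projective fan $\Sigma$ with support $L_{\mathbb R}$ such that:*

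*(a) each $\varphi_i$ is linear on each cone of $\Sigma$;*

*(b) the ray generators of $\Sigma$ are exactly the $v\in L$ with $\varphi(v)=1$;*

*(c) the cone $\tau$ spanned by $u_1,\dots,u_k$ belongs to $\Sigma$.*

*Proof.* Start with the fan of $\mathbb P^{d_0}\times\dots\times\mathbb P^{d_k}$ in $\mathbb R^E$, whose ray generators are the $e_a$ and the $-\mathbf 1_i$. Each $\varphi_i$ is linear on its cones, hence on the cones of any refinement. This fan has the following property:

> (∗) Every ray generator is either some $e_a$, or a vector $q$ with $\deg q\le0$ and $\varphi(q)=1$.

Call a two-dimensional cone *bad* if its generators are $e_a$ and $q$ with $\deg q<0$, and call $-\deg q$ its *depth*. If there is a bad cone, choose one of maximal depth and make the star subdivision at $e_a+q$. This is a blow-up with smooth centre, so the fan stays smooth and projective. Property (∗) persists, because $\deg e_a=1$ and $\varphi(e_a)=0$.

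The chosen cone disappears. Every new two-dimensional cone has $e_a+q$ as a generator, so every new bad cone has smaller depth. After finitely many steps there are therefore no bad cones.

Now no cone has both a generator of positive degree and one of negative degree. So each cone meets $L_{\mathbb R}$ in a face, and these faces form a smooth fan $\Sigma$ with support $L_{\mathbb R}$. It is projective, because a strictly convex support function restricts to one on $\Sigma$. It satisfies (a).

By (∗), the ray generators of $\Sigma$ have $\varphi=1$. Conversely, any $v\in L$ is a nonnegative integer combination of the generators of a cone, and $\varphi(v)$ is the sum of the coefficients. This proves (b).

The cone $\tau$ is the intersection of $L_{\mathbb R}$ with the cone $\langle e_o,-\mathbf 1_1,\dots,-\mathbf 1_k\rangle$ of the initial fan. Hence it is a union of cones of $\Sigma$. A lattice point $\sum c_iu_i$ of $\tau$ has $c_i\in\mathbb Z_{\ge0}$ and $\varphi=\sum c_i$. So the only ray generators in $\tau$ are the linearly independent vectors $u_i$, which proves (c). ∎

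Let $V\supset G$ be the smooth projective toric variety of $\Sigma$. Let $D_v$ be the toric prime divisor of a ray generator $v$, and put $\mathcal L_i=\mathcal O_V\big(\sum_v\varphi_i(v)D_v\big)$. By Lemma 2(b),
$$\mathcal L_0\otimes\dots\otimes\mathcal L_k=\mathcal O_V\Big(\sum_vD_v\Big)=\mathcal O_V(-K_V).\tag{1}$$
Since $\operatorname{ord}_{D_v}x_a=v_a$, the functions $1$ and $x_a$ $(a\in E_i)$ are sections of $\mathcal L_i$. Let $\lambda$ be the coordinate on $\mathbb A^1$, and regard
$$s_0=\sum_{a\in E_0}x_a-\lambda,\qquad s_i=\sum_{a\in E_i}x_a-1\quad(1\le i\le k)$$
as sections of the pullbacks of $\mathcal L_0,\dots,\mathcal L_k$ to $V\times\mathbb A^1$. Define the subscheme
$$Y=\{s_0=\dots=s_k=0\}\subset V\times\mathbb A^1 .$$
The projection $w\colon Y\to\mathbb A^1$ is projective.

For $\sigma\in\Sigma$, let $O_\sigma$ be the corresponding orbit, let $V_\sigma$ be the affine chart, and put $Y_\sigma=Y\cap(O_\sigma\times\mathbb A^1)$. Given $v\in L$, assign weight $v_a$ to $x_a$ and weight $0$ to $1$ and $\lambda$. Let $s_i^v$ be the sum of the terms of $s_i$ of lowest weight. That lowest weight is $-\varphi_i(v)$.

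**Lemma 3.** *Let $\sigma\ne0$, and let $v\in L$ lie in the relative interior of $\sigma$.*

*(a) The scheme $Y_\sigma$ is either empty, or smooth and irreducible of codimension $k+1$ in $O_\sigma\times\mathbb A^1$. In the latter case $\dim Y_\sigma=N-\dim\sigma$.*

*(b) It is nonempty and contained in a fibre of $w$ if and only if $v_a>0$ for all $a\in E_0$ and each of $s_1^v,\dots,s_k^v$ has at least two terms. That fibre is then $w^{-1}(0)$.*

*Proof.* By Lemma 2(a), $\mathcal L_i$ is generated on $V_\sigma$ by a character of weight $-\varphi_i(v)$. Divide $s_i$ by this character. The terms of positive weight vanish on $O_\sigma$, and those of weight zero descend along the quotient map $G\to O_\sigma$. Hence the preimage of $Y_\sigma$ in $G\times\mathbb A^1$ is
$$Z=\{s_0^v=\dots=s_k^v=0\}.$$
As $G\to O_\sigma$ is a trivial torus bundle, it suffices to study $Z$.

Since $v\neq0$ and $\deg v=0$, some coordinate $v_b$ is positive. Then $x_b$ occurs in none of the $s_i^v$, and we use the $x_a$ with $a\ne b$ as coordinates on $G$. In these coordinates and $\lambda$, *the $s_i^v$ are nonzero affine-linear functions of pairwise disjoint sets of variables.* So $Z$ is empty or is a dense open subset of an affine space of codimension $k+1$. This proves (a).

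On this affine space, $\lambda$ is constant exactly when $s_0^v=-\lambda$, that is, when $v_a>0$ for all $a\in E_0$. Its value is then $0$. For $i\ge1$, the equation $s_i^v=0$ has a solution in nonzero numbers exactly when it has at least two terms. This proves (b). ∎

**Proposition 4.** *$(Y,w)$ is a quasi-projective Calabi–Yau compactification of $f$.*

*Proof.* The functions
$$t_i=1/x_{i,d_i},\qquad\xi_{i,p}=x_{i,p}/x_{i,d_i}\quad(1\le i\le k,\ p<d_i),\qquad y_p=x_{0,p}\quad(p<d_0)$$
form a basis of the characters of $G$. The vector $u_i$ pairs to $1$ with $t_i$ and to $0$ with all the others. So $V_\tau=\mathbb A^k\times T$, with coordinates $(t;\xi,y)$. On this chart, the equations of $Y$ are $t_is_i=0$ for $i\ge1$ and $s_0=0$. Using $\prod x_a=1$ to express $x_o$, they read
$$t_i=\xi_{i,1}+\dots+\xi_{i,d_i-1}+1,\qquad\lambda=\frac{\prod t_i^{d_i}}{\prod\xi_{i,p}\prod y_p}+y_1+\dots+y_{d_0-1}.$$
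Thus $Y\cap(V_\tau\times\mathbb A^1)\cong T$, and $w=f$ there. This open set contains $U:=Y\cap(G\times\mathbb A^1)$.

Every point of $Y\setminus U$ lies in some $Y_\sigma$ with $\sigma\neq0$. By Lemma 3(a), the $k+1$ local equations of $Y$ have independent differentials at that point, even after restriction to $O_\sigma\times\mathbb A^1$. So $Y$ is smooth of pure dimension $N$. The same lemma gives $\dim(Y\setminus U)<N$, so $T$ is dense. Finally, $K_Y\sim0$ by (1) and adjunction. ∎

## 4. The fibres

Every fibre of $w$ has pure dimension $N-1$. By Lemma 3(a), its components are of two kinds:

- closures of components of the fibre of $w|_U$;
- closures of the nonempty strata $Y_\rho$, with $\rho$ a ray, that lie in the fibre.

We count each kind in turn.

**Lemma 5.** *The set $U\cap w^{-1}(\lambda)$ is empty if $d_0=1$ and $\lambda=0$. Otherwise it is nonempty and irreducible.*

*Proof.* For fixed $\lambda$, the equations $s_0=\dots=s_k=0$ define an $N$-dimensional affine subspace $A\subset\mathbb C^E$. Our set is $\{P=1\}\subset A$, where $P=\prod_ax_a|_A$. If $d_0=1$ and $\lambda=0$, then $P=0$ and the set is empty.

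Otherwise each $x_a|_A$ is a nonzero constant or defines a hyperplane. These hyperplanes are distinct, except that the two coming from $E_0$ coincide when $d_0=2$ and $\lambda=0$. So $\deg P\le r+1$, where $r$ is the number of distinct hyperplanes. The $x_a$ embed $A$ and $N\ge2$, so the hyperplanes are not all parallel. Hence $r\ge2$ and their union is connected.

Let $Q$ be a nonconstant factor of $P-1$. It has no zeros on the hyperplanes, so it is constant on each. It therefore takes a single value $c$ on their union. Then $Q-c$ vanishes on $r$ hyperplanes, so $\deg Q\ge r$. Since $2r>\deg P$, the nonconstant polynomial $P-1$ is irreducible. ∎

Let $\mathcal M'\subset\mathcal M$ consist of the pairs $(j,m)$ for which $m$ has at least two zero coordinates in $E_j$.

**Lemma 6.** *The formula*
$$v=m+\mathbf 1_0-\mathbf 1_j$$
*gives a bijection from $\mathcal M'$ to the set of generators of rays $\rho$ such that $Y_\rho$ is nonempty and lies in a fibre. Moreover, $|\mathcal M'|=|\mathcal M|-n\delta$.*

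*Proof.* Let $v$ be a ray generator that is positive on $E_0$. Since $\varphi(v)=1$, there is a unique $j\ge1$ with $\varphi_j(v)=1$, and all other $\varphi_i(v)$ vanish. So $m=v-\mathbf 1_0+\mathbf 1_j$ is nonnegative of degree $d_j-d_0$.

Conversely, let $j\ge1$ and let $m\in\mathbb Z_{\ge0}^E$ have degree $d_j-d_0$. Then
$$m\text{ has at least }d_j-\deg m=d_0\ge1\text{ zero coordinates in }E_j.\tag{2}$$
So $v=m+\mathbf 1_0-\mathbf 1_j\in L$ has $\varphi(v)=\varphi_j(v)=1$. It is positive on $E_0$, and it is a ray generator by Lemma 2(b).

For such $v$ we have
$$s_j^v=\sum_{a\in E_j,\ m_a=0}x_a,\qquad s_i^v=\sum_{a\in E_i,\ m_a=0}x_a-1\quad(i\ne0,j).$$
All of these have at least two terms exactly when $(j,m)\in\mathcal M'$. Lemma 3(b) now gives the bijection.

A pair in $\mathcal M\setminus\mathcal M'$ has exactly one zero coordinate in $E_j$. By (2) this forces $d_0=1$, and then $m=\mathbf 1_j-e_a$ for some $a\in E_j$, because $\deg m=d_j-1$. When $d_0=1$, all these pairs do lie in $\mathcal M\setminus\mathcal M'$, and there are $d_1+\dots+d_k=n$ of them. ∎

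**Proof of the Theorem.** Existence is Proposition 4. For this $Y$, Lemmas 3(b) and 5 show that the fibres over $\lambda\ne0$ are irreducible. By Lemmas 5, 6 and 1, the number of components of $w^{-1}(0)$ is
$$(1-\delta)+\big(|\mathcal M|-n\delta\big)=h+1 .$$

It remains to recall the standard argument that the choice of compactification does not matter (compare [P1, PS]). Let $Y'$ be another one, and let $\psi\colon Y\dashrightarrow Y'$ be the birational map that is the identity on $T$. By properness over $\mathbb A^1$, both $\psi$ and $\psi^{-1}$ are defined outside closed sets of codimension at least two. Pulling back and extending across these sets shows that $Y$ and $Y'$ have the same regular functions and the same regular $N$-forms.

Let $\omega$ and $\omega'$ be nowhere vanishing $N$-forms on $Y$ and $Y'$. Then $\omega'/\omega$ and $\omega/\omega'$ are regular on both varieties, so neither form vanishes on either variety. Hence $\psi$ and $\psi^{-1}$ are étale where they are defined, and contract no divisor. They therefore give a bijection between the prime divisors of $Y$ and $Y'$, which matches the components of the fibres over each $\lambda$. ∎

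## 5. The monomials

Write $z^m=\prod_a z_a^{m_a}$, and let $F=\sum_{j=1}^k\eta_jz^{\mathbf 1_j}\in\mathbb C[z,\eta]$. Give $z_a$ bidegree $(0,1)$ and $\eta_j$ bidegree $(1,-d_j)$. The partial derivatives of $F$ are the monomials $z^{\mathbf 1_j}$ and $\eta_jz^{\mathbf 1_j-e_a}$ with $a\in E_j$. So the monomials $\eta_jz^m$ with $(j,m)\in\mathcal M'$ form the monomial basis of the Jacobian ring of $F$ in bidegree $(1,-d_0)$.

Lemma 6 thus labels the boundary components of the central fibre by a basis of this graded piece for the degenerate complete intersection $z^{\mathbf 1_1}=\dots=z^{\mathbf 1_k}=0$. This is a combinatorial version of the correspondence between divisors and cohomology classes asked for at the end of [PS].

For the cubic surface, take $z_0$ for $E_0$ and $z_1,z_2,z_3$ for $E_1$. The seven components correspond to $z_0^2$, $z_0z_a$ and $z_a^2$ for $a=1,2,3$, and $h^{1,1}=7$. For the cubic threefold, one component meets $U$ and the other five correspond to the five variables, and $h^{1,2}=5$.
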